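\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[The Tangle Hypothesis without tubular neighbourhoods]{The Tangle Hypothesis for Whitney categories without tubular neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wcat}[1]{\mathsf{#1}}
\newcommand{\prestrat}[1]{\mathsf{Prestrat}_{#1}}
\newcommand{\tang}[2]{{#1}\mathsf{Tang}^{\mathrm{fr}}_{#2}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\cube}[1]{\mathbb{I}^{#1}}
\newcommand{\rep}[1]{\mathsf{Rep}(#1)}

\begin{document}

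\maketitle

\section{Introduction}
\label{introduction}

We give a direct proof of Smyth and Woolf's theorem \cite[\S4]{SW} that the Tangle Hypothesis of Baez and Dolan \cite{BD} holds for Whitney categories. A Whitney category is a kind of presheaf on stratified spaces, and in this language the hypothesis reads as follows.
\begin{quote}
The presheaf $\tang{n}{k}$ of framed codimension $k$ tangles is equivalent to the presheaf $\rep{\sphere{k}}$ represented by the stratified sphere, which is free on a single $\sphere{k}$-morphism.
\end{quote}
Freeness is the Yoneda lemma, so the content lies in the equivalence. Write $\sphere{k}=\R^k\cup\{\infty\}$. The elements of $\rep{\sphere{k}}$ are \emph{prestratified} maps to the sphere, which must be submersions wherever they are finite. The equivalence sends such a map to its framed zero set.

The argument in \cite{SW} rests on three assertions about Pontrjagin--Thom collapse maps: that they exist with prescribed values on the boundary of a cube, that they are unique up to homotopy through prestratified maps, and that they can be chosen in families. These are not proved there, and for their transversal analogues the reader is referred to \cite[Appendix A]{Woolf}. That route calls for the existence and uniqueness of tubular neighbourhoods in the presence of corners, relative to the boundary and with parameters. One must also compare collapse maps with arbitrary prestratified maps, which may be finite on a dense set and may pass through $\infty$ with non-zero derivative.

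We avoid all of this by collapsing the target. There are three observations.
\begin{enumerate}
\item To have a given framed zero set is an affine condition in each of the two standard charts of the sphere. So partitions of unity provide a smooth map $g$ with the required zeros and boundary values.
\item Such a $g$ becomes prestratified when a small ball about $0$ is stretched over the whole of $\R^k$. An explicit formula $g\mapsto\widehat g$ does this without disturbing the boundary values.
\item A formula applies to a family as readily as to a single map. So uniqueness follows from the first observation, used in one dimension higher.
\end{enumerate}
The two ingredients of the formula are written down in \S\ref{stratified spaces}. In \S\ref{whitney categories} we unwind the definition of equivalence into two statements about cubes, and in \S\ref{tangle hypothesis} we prove them. No result of \cite{SW} or \cite{Woolf} is used. The companion equivalence between tangles and the transversal homotopy category of the sphere needs only the first observation, see \S\ref{transversal homotopy}.

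The framework, the zero set functor, the appeal to Yoneda and the reduction to cubes all come from \cite{SW}; the theory is developed further in Smyth's thesis \cite{Thesis}. The individual devices we use are classical. Linearity of the complement of a point in the sphere is exploited in \cite[\S7]{Milnor}, and a similar extension argument appears in \cite{Smyth}. Radial expansion in the target is the usual way to make a map transverse to a cell complex \cite{BRS,FRS}. Folding a cube onto an open box is familiar from the homotopy extension property, and Lemma \ref{flow} is Moser's trick \cite{Moser}. The closest recent work is Ayala and Francis' parametrised Pontrjagin--Thom theorem \cite{AF}, which compares spaces of transversal maps with spaces of submanifolds by means of parametrised collapse maps. The algebraic forms of the hypothesis studied in \cite{Lurie,AF1} are different statements, and we say nothing about them.

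The foundations in \cite{SW} need care at three points. Firstly, prestratified maps as literally defined there are not closed under composition (Remark \ref{counterexample}). We relax the notion of subdivision so that they are. The proof does not exploit this change, and it can be read unaltered in the original framework (Remark \ref{whitney version}). Secondly, boundary conditions can be understood either pointwise or as germs, and we prove the theorem in both senses. Thirdly, neither the equivalence nor the universal property involves the sheaf axiom for Whitney categories. We therefore work with the underlying presheaves. We neither use nor re-prove the separate claim in \cite[\S3.2]{SW} that these satisfy that axiom.

\section{Stratified spaces and maps}
\label{stratified spaces}

\subsection{Prestratified maps}

By a \defn{stratified space} we mean a compact Whitney stratified subset of a Euclidean space with contractible strata. A map is \defn{smooth} if it extends smoothly to a neighbourhood. The cube $\cube{m}=[0,1]^m$ is stratified by its open faces, and its \defn{facets} are the closed subsets $\{t_j=e\}$ for $e=0,1$. The sphere $\sphere{k}$ has strata $\R^k$ and $\{\infty\}$. (Our $\infty$ and $0$ are called $0$ and $p$ in \cite{SW}.)

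\begin{definition}
\label{prestratified}
A \defn{subdivision} of $X$ is a partition of each stratum into finitely many locally closed smooth submanifolds, called \defn{pieces}. A smooth map $X\to Y$ is \defn{prestratified} if, for some subdivision, it sends each piece submersively into a single stratum of $Y$. It is \defn{stratified} if the strata of $X$ will serve as the pieces.
\end{definition}

\begin{lemma}
\label{formal}
Composites of prestratified maps are prestratified. A smooth map which is prestratified on the closure of each stratum is prestratified.
\end{lemma}
\begin{proof}
Given $f:X\to Y$ with pieces $A$, and $g:Y\to Z$ with pieces $A'$, use the pieces $A\cap f^{-1}A'$. Since $f|_A$ is a submersion to a stratum, each of these is a submanifold mapped submersively to $A'$. For the second statement, partition each stratum as in the subdivision of its closure.
\end{proof}

The category $\prestrat{N}$ has as objects the stratified spaces of dimension at most $N$. Its morphisms are prestratified maps, modulo smooth homotopies through prestratified maps which are stationary on strata of dimension less than $N$. In particular no identifications are made when the source has dimension less than $N$. As usual, homotopies are concatenated after making them stationary near their ends.

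\begin{remark}
\label{counterexample}
In \cite{SW} the pieces of a subdivision must also form a Whitney stratification. Both parts of Lemma \ref{formal} are asserted there, and are needed to set up the theory, but with this extra requirement the first part is false. Let $u(x)=x(2+\sin\log x)/4$, and let $Y$ be the square subdivided along the curve $y=u(x)^2$. This is a Whitney stratification, because both secants and tangents of the curve become horizontal at the origin. The map $(x,y)\mapsto(x,y^2)$ of $\cube{2}$ is stratified, and the identity $\cube{2}\to Y$ is prestratified. Their composite pulls the curve back to $y=u(x)$. At $x=e^{-2\pi l}$, for $l=1,2,\ldots$, this has tangent of slope $3/4$ and secant from the origin of slope $1/2$, so Whitney's condition B fails.
\end{remark}

\subsection{Folding the cube}
\label{folding}

Fix $0<\epsilon<1/4$ and smooth functions $\beta,\sigma:[0,1]\to[0,1]$ such that
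\begin{itemize}
\item $\beta(0)=\beta(1)=0$ and $\beta=1$ on $[\epsilon,1-\epsilon]$, with $\beta'>0$ on $(0,\epsilon)$ and $\beta'<0$ on $(1-\epsilon,1)$;
\item $\sigma=0$ on $[0,\epsilon]$ and $\sigma=1$ on $[1-\epsilon,1]$, with $\sigma'>0$ in between.
\end{itemize}
Write $Q=\cube{m}$. For $s\in[0,1]$ define $\rho_s:Q\to Q$ and $\tau:Q\to[0,1]$ by
$$
b_j=\prod_{i>j}\beta(t_i),\qquad \rho_s(t)_j=(1-sb_j)\,t_j+sb_j\,\sigma(t_j),\qquad \tau=b_0 .
$$
Thus $\rho_0=\id$. Let $B\subset Q\times\cube{}$ be the box consisting of the \defn{lid} $Q\times\{1\}$ and the \defn{walls} $\partial Q\times\cube{}$.

\begin{lemma}
\label{fold}
The pair $(\rho_1,\tau)$ is a prestratified map $Q\to B$, and each $\rho_s$ is prestratified. On a facet $\{t_j=e\}$ the function $\tau$ vanishes and $\rho_s$ leaves $t_1,\ldots,t_j$ unchanged.
\end{lemma}
\begin{proof}
Consider the self-map of the square
$$
\kappa(t,b)=\big((1-b)t+b\sigma(t),\ b\beta(t)\big).
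$$
It fixes the bottom edge and sends the two sides to the bottom corners. It takes the three parts of the top edge, cut at $\epsilon$ and $1-\epsilon$, onto the left, top and right edges, diffeomorphically on their interiors. It preserves the open square, where its Jacobian determinant $(1-b+b\sigma')\beta+b(t-\sigma)\beta'$ is the sum of a positive and a non-negative term. Hence $\kappa$ is prestratified.

Now $(\rho_1,\tau)$ is obtained from $t\mapsto(t,1)\in Q\times\cube{}$ by applying $\kappa$ to the coordinates $(t_j,b)$ for $j=m,\ldots,1$ in turn. So it is prestratified, and so is its projection $\rho_1$. If $\tau(t)<1$, take the largest $j$ with $\beta(t_j)<1$. Then $b_j=1$ and $\rho_1(t)_j=\sigma(t_j)\in\{0,1\}$, so the image lies in $B$.

For $s<1$ the map $\rho_s$ preserves each open face and has triangular derivative with positive diagonal, so it is stratified. Finally, if $t_j\in\{0,1\}$ then $\sigma(t_j)=t_j$, and $b_i=0$ for all $i<j$.
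\end{proof}

\subsection{Collapsing the sphere}

Fix a smooth non-decreasing $\alpha:[0,\infty)\to[0,1]$ which vanishes near $0$ and has $\alpha^{-1}(1)=[1,\infty)$. Given $r>0$ and $b\in[0,1]$, define $C_b:\sphere{k}\to\sphere{k}$ by
$$
C_b(y)=\frac{y}{1-\alpha(b)\,\alpha(|y|/r)},\qquad C_b(\infty)=\infty ,
$$
where division by zero gives $\infty$. This is smooth in $(y,b)$, since in the chart $w=y/|y|^2$ it is multiplication by the denominator, and that is independent of $y$ for $|y|\geq r$. The denominator is a non-increasing function of $|y|$, so we have the following.
\begin{enumerate}
\item[(C1)] $C_0=\id$. Every $C_b$ is the identity near $0$ and has no other zero.
\item[(C2)] $C_b(y)=\infty$ exactly when $y=\infty$, or when $b=1$ and $|y|\geq r$. At all other points $C_b$ is a local diffeomorphism.
\end{enumerate}

\section{Whitney categories}
\label{whitney categories}

A \defn{Whitney $N$-category} is a presheaf $\wcat{A}$ on $\prestrat{N}$ obeying a sheaf axiom with respect to stratified maps, and a \defn{functor} is any map of presheaves. Elements of $\wcat{A}(X)$ are \defn{$X$-morphisms}, and those of $\wcat{A}(\pt)$ are \defn{objects}. From now on $N=n+k$. One calls $\wcat{A}$ a \defn{$k$-tuply monoidal Whitney $n$-category} if $\wcat{A}(X)$ is a single point whenever $\dim X<k$.

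For objects $a^0,a^1$ let $\wcat{A}(a^0,a^1)$ be the presheaf on $\prestrat{N-1}$ whose value on $X$ consists of those elements of $\wcat{A}(X\times\cube{})$ which restrict on $X\times\{e\}$ to the pullback of $a^e$, for $e=0,1$.

\begin{definition}
\label{equivalence}
A functor $F:\wcat{A}\to\wcat{B}$ is a \defn{$0$-equivalence} if it is bijective on objects. For $N>0$ it is an \defn{$N$-equivalence} if it is surjective on objects and each induced functor $\wcat{A}(a^0,a^1)\to\wcat{B}(Fa^0,Fa^1)$ is an $(N-1)$-equivalence.
\end{definition}
This says precisely that the span formed by $\id_{\wcat{A}}$ and $F$ is an equivalence in the sense of \cite[Definition 3.8]{SW}.

\subsection{Examples}

The first example is the representable presheaf $\rep{\sphere{k}}=\prestrat{N}(-,\sphere{k})$.

For the second, a \defn{tangle} in $X$ is a closed codimension $k$ submanifold $T$ of a neighbourhood of $X$, transversal to the strata, together with a \defn{framing}. We view the framing as a smooth family of surjections $\theta_x$, for $x\in T$, from the ambient tangent space to $\R^k$ with kernel tangent to $T$. Tangles are equal if they cut out the same framed submanifold of every stratum. An \defn{isotopy} is a smooth one-parameter family of tangles. Its \defn{trace} is a tangle in $X\times\cube{}$, transversal to $S\times\{s\}$ for every stratum $S$ and every $s$. Let $\tang{n}{k}(X)$ be the set of tangles modulo isotopies stationary on strata of dimension less than $N$. Prestratified maps pull back tangles and isotopies, and a homotopy pulls a tangle back to an isotopy, so this is a presheaf. (In \cite{SW} isotopies are ambient; this makes no difference, see Remark \ref{ambient}.)

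If $\dim X<k$ then the only prestratified map $X\to\sphere{k}$ is constant at $\infty$, and the only tangle is empty. So both examples are $k$-tuply monoidal.

Call a smooth map $g:X\to\sphere{k}$ \defn{transversal} if $0$ is a regular value of its restriction to each stratum. Its zero set, framed by $dg$, is then a tangle $Z(g)$. Prestratified maps to $\sphere{k}$ are transversal, and so is $g\circ f$ whenever $g$ is transversal and $f$ is prestratified. The functor we study is
$$
F:\rep{\sphere{k}}\to\tang{n}{k}:[f]\mapsto[Z(f)].
$$

\subsection{Boundary conditions}
\label{boundary conditions}

\begin{definition}
A \defn{boundary condition} on $Q=\cube{m}$ is a map $\varphi:\partial Q\to\sphere{k}$ whose restriction to each facet $\{t_j=e\}$ is prestratified and depends only on $t_1,\ldots,t_{j-1}$. A \defn{filler} of $\varphi$ is a transversal map $Q\to\sphere{k}$ extending it.
\end{definition}

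Apply the recursion in Definition \ref{equivalence} to $F$ a total of $m\leq N$ times, numbering the interval coordinates in order of appearance. At the $j$th step one chooses two prestratified maps $a_j^0,a_j^1:\cube{j-1}\to\sphere{k}$, with boundary values prescribed by the earlier choices. These fit together to a boundary condition $\varphi$, equal to $a_j^e(t_1,\ldots,t_{j-1})$ on $\{t_j=e\}$. The objects at the $m$th stage are, on one side, the prestratified fillers of $\varphi$ and, on the other, the tangles in $Q$ restricting to $Z(\varphi)$ on each facet. When $m=N$ they are taken up to homotopy and isotopy relative to $\partial Q$. Hence $F$ is an $N$-equivalence provided that the following hold for every boundary condition $\varphi$.
\begin{description}
\item[(E)] Each tangle with boundary $Z(\varphi)$ is $Z(f)$ for some prestratified filler $f$.
\item[(U)] If $f_0$ and $f_1$ are prestratified fillers, and $Z(f_0)$ is isotopic to $Z(f_1)$ relative to $\partial Q$, then $f_0\sim f_1$.
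\end{description}
Here and below $\sim$ denotes homotopy through prestratified fillers.

\section{The Tangle Hypothesis}
\label{tangle hypothesis}

\begin{lemma}
\label{free}
For any presheaf $\wcat{A}$ on $\prestrat{n+k}$, in particular any $k$-tuply monoidal Whitney $n$-category, and any $a\in\wcat{A}(\sphere{k})$, there is exactly one functor $\rep{\sphere{k}}\to\wcat{A}$ taking $\id_{\sphere{k}}$ to $a$.
\end{lemma}
\begin{proof}
By the Yoneda lemma it is $[f]\mapsto f^*a$.
\end{proof}

We turn to the equivalence. The first step is to find an equation for a tangle, with no demand that it be prestratified.

\begin{lemma}
\label{equation}
Let $T$ be a tangle in a cube $Q$. Suppose that on each facet the map $\varphi:\partial Q\to\sphere{k}$ is transversal, with $Z(\varphi)$ the restriction of $T$. Then $\varphi$ extends to a transversal map $g:Q\to\sphere{k}$ with $Z(g)=T$.
\end{lemma}
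\begin{proof}
Near any $x\in Q$ take coordinates in which the facets through $x$ are coordinate hyperplanes, and let $\pi_j$ be the coordinate projections onto these. Work in a chart $\R^k$ of the sphere. Starting from any smooth $\R^k$-valued $u$, make the corrections
\begin{equation}
\label{correction}
u\longmapsto u+(\varphi-u)\circ\pi_j
\end{equation}
one after another. Each achieves $u=\varphi$ on one more facet, and it does not spoil the earlier ones because $\pi_j$ preserves them. So $\varphi$ extends smoothly near $x$.

If $x\in T$, start from a local equation $u$ for $T$ with $du=\theta$ along $T$. By transversality we may include the components of $u$ among the coordinates, and then each $\pi_j$ preserves $T$. On a facet, $\varphi-u$ and its derivative vanish at points of $T$. So each correction term vanishes along $T$ together with its derivative. We obtain local solutions of
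$$
u|_{\partial Q}=\varphi,\qquad u|_T=0,\qquad du=\theta\ \text{ along } T .
$$
These conditions are affine, so a partition of unity gives an $\R^k$-valued solution $u$ near the whole of $T$. Since $\theta$ is surjective, $u$ has no other zeros in some closed neighbourhood $W$ of $T$.

Together $u$ and $\varphi$ define a map from the closed subset $(W\cup\partial Q)-T$ of $Q-T$ to $\sphere{k}-\{0\}\cong\R^k$. It extends smoothly near each point, either by $u$ or by (\ref{correction}). A second partition of unity extends it over $Q-T$. Setting $g=0$ on $T$ completes the construction.
\end{proof}

Now fix a boundary condition $\varphi$. Call $r>0$ a \defn{radius} for a filler $g$ if $dg_x$ is surjective whenever $|g(x)|\leq r$. Any smooth family $g_s$ of fillers, $s\in[0,1]$, has a common radius, because the set of $(x,s)$ at which $dg_s$ is not surjective is compact and contains no zero. Given a filler and a radius, put
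\begin{equation}
\label{hat}
\widehat g(t)=C_{\tau(t)}\big(g(\rho_1(t))\big).
\end{equation}

\begin{lemma}
\label{collapse}
Each $g\circ\rho_s$ is a filler, and $\widehat g$ is a prestratified filler with $Z(\widehat g)=Z(g\circ\rho_1)$. If $g$ is itself prestratified then $g\sim\widehat g$.
\end{lemma}
\begin{proof}
On the facet $\{t_j=e\}$ the map $\varphi$ depends only on coordinates which $\rho_s$ leaves unchanged, and $\rho_s$ is prestratified. So $g\circ\rho_s$ is a filler. As $\tau=0$ on $\partial Q$, (C1) shows that $\widehat g$ is a filler with the same tangle as $g\circ\rho_1$.

Set $H(x,b)=C_b(g(x))$, so that $\widehat g=H\circ(\rho_1,\tau)$. By Lemma \ref{fold} it is enough to show that $H$ is prestratified on the box $B$. Choose a subdivision of $\partial Q$ for $\varphi$, using Lemma \ref{formal}, and add the open cube as one more piece. Give $B\subset Q\times\cube{}$ the product subdivision. Then cut each piece of the lid into the parts where $|g|<r$, $|g|=r$ and $|g|>r$. These are submanifolds, because $g$ is submersive on each uncut piece wherever $|g|\leq r$. By (C2), on each piece of $B$ the map $H$ is either constantly $\infty$ or everywhere finite. In the latter case $g$ is submersive on the piece and the $C_b$ are local diffeomorphisms at its values, so $H$ is submersive too.

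Suppose $g$ is prestratified. Then the maps $g\circ\rho_s$ show that $g\sim g\circ\rho_1$. Continue with the fillers $t\mapsto C_{s\tau(t)}(g(\rho_1(t)))$, which run from $g\circ\rho_1$ to $\widehat g$. For $s<1$ such a map is the composite of $(\rho_1,\tau)$ with $(x,b)\mapsto C_{sb}(g(x))$. By (C2) the latter is prestratified, using the product of $\cube{}$ with a subdivision for $g$.
\end{proof}

Folding moves the tangle, and the last lemma moves it back.

\begin{lemma}
\label{flow}
For any smooth family $g_s$ of fillers there is a smooth family of diffeomorphisms $D_s$ of $Q$, fixing $\partial Q$ pointwise, with $D_0=\id$ and $Z(g_s\circ D_s)=Z(g_0)$.
\end{lemma}
\begin{proof}
Take a common radius $r$, and write $L^+=L^{\top}(LL^{\top})^{-1}$ for the standard right inverse of a linear surjection $L$. The vector field
$$
v_s=-\big(1-\alpha(|g_s|/r)\big)\,(dg_s)^+\,\partial_sg_s,
$$
extended by zero where $|g_s|>r$, is smooth and vanishes on $\partial Q$. So its flow $D_s$ fixes $\partial Q$ and preserves $Q$. Choose $\delta>0$ with $\alpha(\delta/r)=0$. The path $s\mapsto g_s(D_sx)$ has zero derivative whenever it lies in the ball $|y|<\delta$, so it is constant if it meets that ball. Therefore $g_s\circ D_s$ and $g_0$ have the same zeros and agree near them.
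\end{proof}

\begin{theorem}
\label{main}
For all $n,k\geq0$ the functor $F:\rep{\sphere{k}}\to\tang{n}{k}$ is an $(n+k)$-equivalence.
\end{theorem}
\begin{proof}
For (E), let $T$ be a tangle with boundary $Z(\varphi)$. Lemma \ref{equation} gives a filler $g$ with $Z(g)=T$. Apply Lemma \ref{flow} to the family $g\circ\rho_s$. The diffeomorphism $D_1$ is stratified, so $\widehat g\circ D_1$ is a prestratified filler, and
$$
Z(\widehat g\circ D_1)=Z(g\circ\rho_1\circ D_1)=Z(g)=T .
$$

For (U), apply Lemma \ref{equation} to the trace of the isotopy in the cube $Q\times\cube{}$, with boundary values $f_0$ and $f_1$ on the ends and $\varphi$ on $\partial Q\times\cube{}$. The trace is transversal to the slices, so the result is a smooth family of fillers $g_s$ from $f_0$ to $f_1$. Use a common radius in (\ref{hat}). Then the $\widehat g_s$ form a smooth family of prestratified fillers, and by Lemma \ref{collapse}
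\[
f_0\sim\widehat g_0\sim\widehat g_1\sim f_1 . \qedhere
\]
\end{proof}

Together, Lemma \ref{free} and Theorem \ref{main} are the Tangle Hypothesis in the form of \cite[Lemma 4.1 and Proposition 4.2]{SW}.

\begin{remark}
\label{ambient}
Suppose tangles are instead identified under smooth ambient isotopy and homotopy of framings, relative to $\partial Q$. Statement (E) does not mention isotopy. Both moves give families of tangles, so (U) still applies. Conversely, homotopic fillers have ambient isotopic tangles by Lemma \ref{flow}. So the theorem is unchanged.
\end{remark}

\begin{remark}
\label{whitney version}
Suppose one adopts the framework of \cite{SW} as it stands, with Whitney subdivisions and with Lemma \ref{formal} taken as part of the set-up. Then the proof applies word for word, because every other subdivision we made is Whitney when the given ones are. This is clear for the square with two extra vertices, and for products.

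For the box $B$, adding the open cube is harmless since its tangent space is all of $\R^m$. Inside the lid we use the standard fact that, if a smooth map $g$ from a Whitney stratified space is transversal on each stratum $A$ to each stratum $S$ of a Whitney stratified manifold, then the components of the sets $A\cap g^{-1}S$ form a Whitney stratification \cite[Part I, \S1.3]{GM}. Here the target is stratified by $\{|y|=r\}$ and its complement. Between lid and walls, condition B persists when the smaller stratum is replaced by a submanifold.
\end{remark}

\subsection{Germs along the boundary}
\label{germs}

Maps and tangles are germs in \cite{SW}, although homotopies need only be stationary at the points of the low-dimensional strata. This is why we have compared them pointwise. One can instead read the conditions defining $\wcat{A}(a^0,a^1)$ as equalities of germs along the facets. Then $\varphi$ is given \emph{near} each facet $\{t_j=e\}$ by $a_j^e(t_1,\ldots,t_{j-1})$, and fillers, tangles, homotopies and isotopies must agree with $\varphi$ or $Z(\varphi)$ near $\partial Q$. Statements (E) and (U) hold in this sense too, and their proof becomes shorter.

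In Lemma \ref{equation}, replace $\partial Q$ by a small closed neighbourhood, and use $\varphi$ itself as the local solution there. (For (U), first make the isotopy stationary near its ends.) For small $\epsilon$, the resulting filler $g$, or family of fillers, is independent of $t_j$ on each of the slabs $t_j\leq2\epsilon$ and $t_j\geq1-2\epsilon$. In \S\ref{folding} choose $\sigma$ to be the identity on $[2\epsilon,1-2\epsilon]$. Then $\rho_s$ changes each coordinate only within these slabs, so $g\circ\rho_s=g$. Hence
$$
\widehat g=\frac{g}{1-\alpha(\tau)\,\alpha(|g|/r)}
$$
has the same tangle as $g$, and Lemma \ref{flow} is not needed. Since $\alpha(s\tau)=0$ near $\partial Q$ for all $s\in[0,1]$, both $\widehat g$ and the homotopy in Lemma \ref{collapse} agree with $\varphi$ there.

\subsection{Transversal homotopy categories of spheres}
\label{transversal homotopy}

Stratify the sphere instead by $0$ and its complement, with basepoint $\infty$. Its transversal homotopy category $\Psi_{k,n+k}(\sphere{k})$ assigns to $X$ the transversal maps $X\to\sphere{k}$ sending all strata of dimension less than $k$ to $\infty$. These are taken up to homotopy through such maps, stationary on strata of dimension less than $n+k$. We recover \cite[Proposition 4.3]{SW}.

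\begin{proposition}
The functor $\Psi_{k,n+k}(\sphere{k})\to\tang{n}{k}:[g]\mapsto[Z(g)]$ is an $(n+k)$-equivalence.
\end{proposition}
\begin{proof}
As in \S\ref{boundary conditions} we must check (E) and (U), now for transversal maps. If $m<k$ there is a single map and a single tangle. If $m\geq k$ the basepoint condition concerns only $\partial Q$. Then (E) is Lemma \ref{equation} for $Q$, and (U) is Lemma \ref{equation} for the trace in $Q\times\cube{}$.
\end{proof}

\end{document}
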